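\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fZ}{\mathfrak{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\RS}{eRS}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\bump}{bump}

\begin{document}
\title[The exotic RS algorithm by a dimension count]{Exotic Springer fibres and the Robinson-Schensted algorithm: a proof by counting dimensions}
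\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandakumar, Rosso and Saunders proved that the relative position of two generic flags in given components of an exotic Springer fibre is computed by a bumping algorithm on bitableaux. We give a short proof of their theorem. Starting from the parametrisation of the components, a dimension count shows that a bumped number can rise by at most one row, and the pigeonhole principle then leaves only one possible bumping rule. No calculation of Jordan types is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Row insertion matches permutations with pairs of standard Young tableaux of equal shape:
$$
S_n \overset{\sim}\longleftrightarrow \bigsqcup_{\lambda\vdash n}\Std(\lambda)\times\Std(\lambda).
$$
This is the Robinson-Schensted correspondence. By Spaltenstein \cite{Spa}, the tableaux of shape $\lambda$ label the irreducible components of a Springer fibre of type A. Steinberg \cite{St76,St88} showed that the permutation matched with two tableaux is the relative position of a generic pair of flags taken from the two components.

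For the other classical groups the analogous algorithm, found by van Leeuwen \cite{vL89}, is considerably more involved. Kato's exotic nilpotent cone \cite{Kat} provides a setting for $\Sp_{2n}$ that is closer to type A. Nandakumar, Rosso and Saunders \cite{NRS1} labelled the components of its Springer fibres by standard bitableaux, and obtained a bijection
$$
W(C_n)\overset{\sim}\longleftrightarrow\bigsqcup_{\alpha}\cT(\alpha)\times\cT(\alpha),
$$
where $\alpha$ runs over the bipartitions of $n$ and $\cT(\alpha)$ is the set of standard bitableaux of shape $\alpha$. The main theorem of their sequel \cite{NRS2} computes this bijection by a bumping algorithm. (Henderson and Trapa \cite{HT} study a different exotic correspondence.)

The proof in \cite{NRS2}, the only one we know of, is modelled on \cite{St88}. Its core is \cite[Theorem 4.1]{NRS2}, which determines the exotic type on $(X+W)^\perp/(X+W)$ for two generic lines $X$ and $W$, in eight cases, by calculations in a normal basis. A further argument with the Bruhat order compensates for a possible loss of genericity in the induction.

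The proof given here needs neither step. In place of the first we prove a single inequality, which comes from the fact that $X\mapsto (X+W)/W$ has fibres of dimension at most one. Since the correspondence is a bijection, this inequality determines the bumping rule. The second step disappears when the two flags are fixed and the exotic nilpotent is allowed to vary, because deleting letters from a signed permutation then becomes a surjective linear map. About the exotic nilpotent cone we assume only Theorems \ref{thm:orbits} and \ref{thm:components}, which describe the orbits and the components. Both are needed to state the result and both are also assumed in \cite{NRS2}. No result proved in \cite{NRS2} is used.

Several ingredients have antecedents in type A. Attaching a shape to a permutation, or to a poset, by means of a generic nilpotent matrix goes back to Gansner \cite{Gan} and Saks; see \cite{BF}. Our induction examines one square of a growth diagram in the sense of Fomin \cite{Fom}, and van Leeuwen \cite{vL00} used such diagrams to prove Steinberg's theorem. The type A local rules are derived from restrictions on the position of a box in \cite[Section 3]{BF}. Finally, \cite{St88} and \cite{NRS2} both end by using bijectivity to turn an inequality in the Bruhat order into an equality. We apply that device to the rows of a single shape, where it produces the bumping rule itself.

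The sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:background} fixes notation and states the two results that we assume.
\item Section \ref{sec:algorithm} describes the algorithm and states the main theorem.
\item Section \ref{sec:generic} contains all of the geometry, including the dimension count.
\item Section \ref{sec:proof} deduces the main theorem by a combinatorial induction.
\end{itemize}

\section{Background}\label{sec:background}
\subsection{Bipartitions and words}
A \emph{bipartition} of $n$, also called a \emph{shape}, is a pair of partitions $\alpha=(\mu,\nu)$ with $|\mu|+|\nu|=n$, viewed as a pair of Young diagrams. Following \cite{NRS2}, we number the rows of the two diagrams alternately, so that the row lengths are
$$
(\alpha_1,\alpha_2,\alpha_3,\alpha_4,\ldots)=(\mu_1,\nu_1,\mu_2,\nu_2,\ldots).
$$
A row is \emph{removable} (respectively \emph{addable}) if shortening (respectively lengthening) it by one box gives a bipartition. Thus row $r$ is removable when $\alpha_r>\alpha_{r+2}$, and the addable rows are $1$, $2$ and the rows $r+2$ with $r$ removable.

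A \emph{bitableau} is a filling of a shape by distinct positive integers that increase along the rows and columns of each diagram. It is \emph{standard} if its entries are $1,\ldots,n$. We identify a standard bitableau with the sequence of shapes formed by its entries $\leq s$, for $s=0,\ldots,n$. We write $T'$ for the bitableau $T$ with its largest entry deleted.

A \emph{word} is a sequence $w=w_1\cdots w_n$ of non-zero integers with distinct absolute values, and $\bar s$ stands for $-s$. The Weyl group $W(C_n)$ consists of the words whose absolute values are $1,\ldots,n$. A \emph{subword} is obtained by deleting any set of letters. We write $w'$ for $w$ with its letter of largest absolute value deleted, and $w_{\leq s}$ for the subword of letters of absolute value at most $s$. The notation $w=ua$ means that $a=w_n$ and $u=w_1\cdots w_{n-1}$.

\subsection{The exotic nilpotent cone}
Let $V$ be a complex symplectic space of dimension $2n$, and let $\cS\cong\Lambda^2V$ be the space of endomorphisms $x$ satisfying $\langle xy,z\rangle=\langle y,xz\rangle$ for all $y,z\in V$. The \emph{exotic nilpotent cone} $\fN(V)$ is the set of pairs $\xi=(v,x)\in V\oplus\cS$ with $x$ nilpotent.

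\begin{theorem}[{\cite{Kat}, \cite[Theorem 6.1]{AH}}]\label{thm:orbits}
The $\Sp(V)$-orbits on $\fN(V)$ are indexed by the bipartitions of $n$.
\end{theorem}

We use the indexing of \cite{AH}, as do \cite{NRS1,NRS2}, and call the index of the orbit of $\xi$ its \emph{type}. The indexing enters our argument only through Theorem \ref{thm:components}.

Call a subspace $I\subset V$ \emph{admissible} for $\xi=(v,x)$ if it is isotropic, $x$-stable and orthogonal to $v$. In that case $\xi$ induces a point $\xi_I\in\fN(I^\perp/I)$. If $I\subset J$ are both admissible, then $J/I$ is admissible for $\xi_I$ and $(\xi_I)_{J/I}=\xi_J$.

A \emph{flag} is a chain $F=(F_0\subset\cdots\subset F_{2n})$ in $V$ with $\dim F_i=i$ and $F_i^\perp=F_{2n-i}$.

\begin{definition}\label{def:position}
For a word $w$ of length $n$, let $V_w$ be the symplectic space with basis $e_{\pm w_1},\ldots,e_{\pm w_n}$, where $\langle e_i,e_{-i}\rangle=1$ for $i>0$ and $\langle e_i,e_j\rangle=0$ for $j\neq-i$. Let $F^w$ be the flag obtained by listing this basis in decreasing order of index, and let $G^w$ be the flag obtained from the list
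$$
e_{w_n},\ldots,e_{w_1},e_{-w_1},\ldots,e_{-w_n}.
$$
For $w\in W(C_n)$ the space $V_w$ does not depend on $w$, and we identify it with $V$. By the Bruhat decomposition, every pair of flags is $\Sp(V)$-conjugate to $(F^w,G^w)$ for a unique $w\in W(C_n)$, called its \emph{relative position}.
\end{definition}

\subsection{Components of exotic Springer fibres}
The \emph{exotic Springer fibre} $\cC_\xi$ over $\xi=(v,x)$ is the variety of flags $F$ such that $v\in F_n$ and $xF_i\subset F_{i-1}$ for all $i\geq1$. For $F\in\cC_\xi$, let $\Phi_\xi(F)$ be the sequence of the types of $\xi_{F_{n-s}}$, for $s=0,\ldots,n$.

\begin{theorem}[{\cite[Theorem 2.12 and Proposition 3.1]{NRS1}}]\label{thm:components}
Let $\xi$ have type $\alpha=(\mu,\nu)$. For each $T\in\cT(\alpha)$, the set $\Phi_\xi^{-1}(T)$ is an irreducible subvariety of $\cC_\xi$ of dimension
$$
b(\alpha)=|\nu|+2\sum_{i\geq1}(i-1)(\mu_i+\nu_i)=\sum_{m\geq1}(m-1)\alpha_m .
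$$
The closures of these subvarieties are the irreducible components of $\cC_\xi$.
\end{theorem}

This formula for $b(\alpha)$ is \cite[Definition 2.10]{NRS1}. The factor $2$ is missing where it is recalled in the arXiv version of \cite{NRS2}.

\section{The Algorithm}\label{sec:algorithm}
We recall the reverse bumping algorithm of \cite[Section 3.1]{NRS2}. It is convenient to treat the two ways of leaving a bitableau as two extra rows, numbered $0$ and $\infty$.

\begin{definition}
For a shape $\beta$, let $U(\beta)$ be its set of addable rows, and let $D(\beta)$ be its set of removable rows together with $0$ and $\infty$. For $m\geq1$ put
$$
\rho_\beta(m)=\min\{r\in D(\beta)\mid r\geq m-1\}.
$$
\end{definition}

\begin{example}
The shape $\beta=((2,2,1),(3))$ has row lengths $2,3,2,0,1$. Its addable rows are $1,2,4,5,7$, and $\rho_\beta$ sends them to $0,2,3,5,\infty$ respectively.
\end{example}

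Let $T$ be a bitableau and let $m$ be a removable row of its shape. Delete the last box of row $m$, let $s$ be the number it contained, and proceed as follows.
\begin{enumerate}
\item Let $\beta$ be the shape formed by the entries smaller than $s$, and put $r=\rho_\beta(m)$.
\item If $r=0$, stop with the letter $a=s$. If $r=\infty$, stop with the letter $a=\bar s$.
\item Otherwise write $s$ in the last box of row $r$ of $\beta$. Replace $s$ by the number displaced from that box, replace $m$ by $r$, and go back to (1).
\end{enumerate}
If $S$ is the bitableau that remains, we write $\bump(T,m)=(S,a)$. In the language of \cite{NRS2}, the corners of $\beta$ are the available positions for $s$. We have $r=0$ exactly when $m=1$, and $r=\infty$ exactly when $m>1$ and no row numbered $m-1$ or more has an available position.

For standard bitableaux $T$ and $R$ of the same shape with $n$ boxes, define $\RS(T,R)=w_1\cdots w_n\in W(C_n)$ by setting $T^{(n)}=T$ and
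$$
(T^{(k-1)},w_k)=\bump(T^{(k)},\text{the row of $k$ in $R$})\qquad (k=n,\ldots,1).
$$

\begin{theorem}[Main Theorem, {\cite[Theorem 3.10]{NRS2}}]\label{thm:main}
Let $\xi\in\fN(V)$ have type $\alpha$, and let $T,R\in\cT(\alpha)$. Then every pair $(F,G)$ in a dense open subset of $\Phi_\xi^{-1}(T)\times\Phi_\xi^{-1}(R)$ has relative position $\RS(T,R)$.
\end{theorem}

\section{Generic Pairs of Flags}\label{sec:generic}
The following theorem collects everything that we need from geometry.

\begin{theorem}\label{thm:PQ}
One can attach to every word $w$ a bitableau $P(w)$ with entries $|w_1|,\ldots,|w_n|$, and a standard bitableau $Q(w)$ of the same shape, so that the following hold.
\begin{enumerate}[(a)]
\item Every pair consisting of a bitableau and a standard bitableau of the same shape comes from exactly one word. An increasing relabelling of the absolute values in $w$ relabels $P(w)$ in the same way and does not change $Q(w)$.
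\item If $w\in W(C_n)$ and the type of $\xi$ is the shape of $P(w)$, then a generic pair in $\Phi_\xi^{-1}(P(w))\times\Phi_\xi^{-1}(Q(w))$ has relative position $w$.
\item If $w=ua$, then $P(w)'=P(w')$ and $Q(w)'=Q(u)$.
\item Let $w=ua\in W(C_n)$, and let $n$ lie in row $m$ of $P(w)$. If $a=n$, then $m=1$. If $|a|<n$ and $n$ lies in row $r$ of $P(u)$, then $r\geq m-1$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}
For a word $w$, put
$$
E_w=\{\eta\in\fN(V_w)\mid F^w,G^w\in\cC_\eta\}.
$$
A pair $(v,x)$ lies in $E_w$ exactly when $v$ is in the span of the $e_{w_k}$ with $w_k>0$, and $x$ is self-adjoint and strictly upper triangular for both orderings of the basis in Definition \ref{def:position}. In particular $E_w$ is a vector space. By Theorem \ref{thm:orbits}, exactly one orbit meets $E_w$ in a dense open subset. We denote its type by $\sh(w)$.

If $u$ is a subword of $w$, let $p:V_w\to V_u$ be the coordinate projection. For $\eta=(v,x)\in E_w$ put $\eta|_u=(pv,\,px|_{V_u})$.

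\begin{lemma}\label{lem:restrict}
Let $u$ be a subword of $w$.
\begin{enumerate}
\item The map $\eta\mapsto\eta|_u$ is a linear surjection $E_w\to E_u$.
\item Suppose that $I=\operatorname{span}\{e_j\mid j\in J\}$ is admissible for $\eta\in E_w$, and that $u$ is obtained from $w$ by deleting the letters in $J\cup -J$. Then $\eta_I$ and $\eta|_u$ have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection $p$ is orthogonal, so $px|_{V_u}$ is self-adjoint. Its matrix is a principal submatrix of that of $x$, and the two orderings of the basis of $V_u$ are induced by those of $V_w$. The condition on the vector is also inherited, so $\eta|_u\in E_u$. Extension by zero is a right inverse.

(2) We have $I^\perp=I\oplus V_u$ and $pI=0$. Hence $p$ induces a symplectic isomorphism $I^\perp/I\to V_u$, which carries $\eta_I$ to $\eta|_u$.
\end{proof}

By part (1), the set
$$
E_w^\circ=\{\eta\in E_w\mid \eta|_u\text{ has type }\sh(u)\text{ for every subword $u$ of $w$}\}
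$$
is dense and open in $E_w$. For $w\in W(C_n)$ define two sequences of shapes
\begin{equation}\label{eq:PQ}
P(w)=\big(\sh(w_{\leq s})\big)_{s=0}^n,\qquad Q(w)=\big(\sh(w_1\cdots w_k)\big)_{k=0}^n .
\end{equation}
Part (2), applied to $I=F^w_{n-s}$ and $I=G^w_{n-k}$, gives
\begin{equation}\label{eq:Phi}
\Phi_\eta(F^w)=P(w)\quad\text{and}\quad\Phi_\eta(G^w)=Q(w)\qquad\text{for }\eta\in E_w^\circ .
\end{equation}

\subsection{The exotic Steinberg variety}
The next proposition is Steinberg's construction \cite{St76} in the exotic setting (compare \cite[Sections 6 and 7]{NRS1}). We include a proof to obtain the precise form that we need.

\begin{proposition}\label{prop:steinberg}
The map $w\mapsto(P(w),Q(w))$ is a bijection from $W(C_n)$ to $\bigsqcup_\alpha\cT(\alpha)\times\cT(\alpha)$. If $\xi$ has type $\sh(w)$, there is a dense open subset
$$
\Omega\subset\Phi_\xi^{-1}(P(w))\times\Phi_\xi^{-1}(Q(w))
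$$
such that, for each $(F,G)\in\Omega$, the triple $(F,G,\xi)$ is $\Sp(V)$-conjugate to $(F^w,G^w,\eta)$ for some $\eta\in E_w^\circ$.
\end{proposition}

\begin{proof}
The variety $\fZ=\{(F,G,\xi)\mid \xi\in\fN(V),\ F,G\in\cC_\xi\}$ is the disjoint union of the irreducible locally closed sets
$$
\fZ_w=\Sp(V)\cdot\big(\{(F^w,G^w)\}\times E_w\big),\qquad w\in W(C_n).
$$
The non-zero weights of $V\oplus\cS$ are $\pm\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j$ for $i\ne j$, each with multiplicity one. Up to positive scalars these are the roots of $\Sp(V)$. The space $E_w$ is the sum of the weight spaces that are positive for both of the Borel subgroups fixing $F^w$ and $G^w$. The intersection of these two subgroups therefore has dimension $n+\dim E_w$, and $\dim\fZ_w=\dim\Sp(V)-n$ for all $w$. So $\fZ$ has exactly $2^nn!$ irreducible components, the closures of the $\fZ_w$.

For $T,R\in\cT(\alpha)$ and any $\xi$ of type $\alpha$, put
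$$
\fZ_{T,R}=\Sp(V)\cdot\big(\Phi_\xi^{-1}(T)\times\Phi_\xi^{-1}(R)\times\{\xi\}\big).
$$
These sets do not depend on the choice of $\xi$. By Theorem \ref{thm:components} they are irreducible and their union is dense in $\fZ$. Since $\sum_{\lambda\vdash k}|\Std(\lambda)|^2=k!$, the number of pairs $(T,R)$ is $\sum_k\binom nk^2k!\,(n-k)!=2^nn!$. Hence the equation $\overline{\fZ_w}=\overline{\fZ_{T,R}}$ defines a bijection $w\leftrightarrow(T,R)$.

Let $w$ correspond to $(T,R)$. The set $\Sp(V)\cdot(\{(F^w,G^w)\}\times E_w^\circ)$ is constructible and dense in $\overline{\fZ_w}$, so its interior in $\overline{\fZ_w}$ is non-empty and meets $\fZ_{T,R}$. This interior is $\Sp(V)$-stable, so for every $\xi$ of type $\alpha$ it meets $\Phi_\xi^{-1}(T)\times\Phi_\xi^{-1}(R)\times\{\xi\}$ in a non-empty open set $\Omega\times\{\xi\}$. Applying \eqref{eq:Phi} to any point of this set gives $(T,R)=(P(w),Q(w))$.
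\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PQ}: parts (a), (b), (c)]
An increasing relabelling of absolute values does not change $\sh$. Extend $P$ and $Q$ from the groups $W(C_n)$ to all words by such relabelling. Then (a) and (b) follow from Proposition \ref{prop:steinberg}, and (c) follows from \eqref{eq:PQ}.
\end{proof}

\subsection{The dimension count}
Let $\cB_\xi^\beta$ be the set of lines $X$ that are admissible for $\xi$ and such that $\xi_X$ has type $\beta$. The following is \cite[Proposition 3.2]{NRS1}; we recover it from Theorem \ref{thm:components}.

\begin{lemma}\label{lem:lines}
Let $\xi$ have type $\alpha$, and let $\beta$ be obtained from $\alpha$ by removing a box from a removable row $m$. Then $\cB_\xi^\beta$ is an irreducible constructible set of dimension $m-1$. For each $T\in\cT(\alpha)$ with $n$ in row $m$, it is the image of $\Phi_\xi^{-1}(T)$ under $F\mapsto F_1$.
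\end{lemma}

\begin{proof}
The image lies in $\cB_\xi^\beta$ by the definition of $\Phi_\xi$. For $X\in\cB_\xi^\beta$, passing to $X^\perp/X$ identifies the fibre over $X$ with $\Phi_{\xi_X}^{-1}(T')$, which is non-empty of dimension $b(\beta)$. So the image is all of $\cB_\xi^\beta$, and its dimension is $b(\alpha)-b(\beta)=m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PQ}: part (d)]
Take $\xi$ and $\Omega$ as in Proposition \ref{prop:steinberg}. Fix a flag $G$ that occurs as the second member of a pair in $\Omega$, and put
$$
W=G_1,\qquad Y=\{F_1\mid (F,G)\in\Omega\}.
$$
The flags $F$ appearing here form a dense open subset of $\Phi_\xi^{-1}(P(w))$. By Lemma \ref{lem:lines}, $Y$ is therefore constructible of dimension $m-1$. For each $X\in Y$, the triple $(X,W,\xi)$ is conjugate to $(\C e_n,\C e_a,\eta)$ for some $\eta\in E_w^\circ$.

If $a=n$, it follows that $Y=\{W\}$, and so $m=1$.

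Suppose that $|a|<n$. Then $X+W$ is an admissible plane for each $X\in Y$. By Lemma \ref{lem:restrict}(2), $\xi_W$ has type $\sh(u)$ and $\xi_{X+W}$ has type $\sh(u')$. Projection from $W$ thus gives a map
$$
Y\longrightarrow\cB_{\xi_W}^{\sh(u')},\qquad X\longmapsto (X+W)/W .
$$
By (c), the shapes $\sh(u)$ and $\sh(u')$ differ by a box in row $r$, so the target has dimension $r-1$ by Lemma \ref{lem:lines}. The fibre through $X$ lies in the projective line $\mathbb P(X+W)$. Hence $m-1\leq(r-1)+1=r$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}
\subsection{Setup}
From here on we use only Theorem \ref{thm:PQ} and the following property of the bumping rule.

\begin{lemma}\label{lem:pigeon}
If $f:U(\beta)\to D(\beta)$ is injective and $f(m)\geq m-1$ for all $m\in U(\beta)$, then $f(m)=\rho_\beta(m)$ for all $m\in U(\beta)$.
\end{lemma}

\begin{proof}
List $D(\beta)$ as $0=r_0<r_1<\cdots<r_k<r_{k+1}=\infty$. The elements of $U(\beta)$ are then $m_0=1$ and $m_i=r_{i-1}+2$ for $1\leq i\leq k+1$. We have $r_j\geq m_i-1$ if and only if $j\geq i$. Hence $\rho_\beta(m_i)=r_i$ and $f(m_i)\in\{r_i,\ldots,r_{k+1}\}$. As $f$ is injective, descending induction on $i$ gives $f(m_i)=r_i$.
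\end{proof}

\subsection{Inductive step}

\begin{proposition}\label{prop:step}
Let $w=ua$ be a word of length $n\geq1$, and let $n$ lie in row $m$ of $Q(w)$. Then $\bump(P(w),m)=(P(u),a)$.
\end{proposition}

\begin{proof}
We use induction on $n$. After relabelling we may assume that $w\in W(C_n)$. If $|a|<n$, then $w'=u'a$, and Theorem \ref{thm:PQ}(c) shows that $\sh(u')$ is obtained from each of $\sh(u)$ and $\sh(w')$ by removing one box. In that situation the inductive hypothesis for $w'$ reads
\begin{equation}\label{eq:ind}
\bump\big(P(w'),\text{ the row of }\sh(w')\setminus\sh(u')\big)=(P(u'),a).
\end{equation}
We invoke it only when $|a|<n$, so the argument also covers $n=1$.

Let $c$ be the box containing $n$ in $Q(w)$, and $d$ the box containing $n$ in $P(w)$. Thus $\sh(u)=\sh(w)\setminus\{c\}$ and $\sh(w')=\sh(w)\setminus\{d\}$.

\vspace{5pt}
\textbf{Case 1: $c\neq d$.} Here $u\neq w'$, so $|a|<n$. The shape $\sh(u')$ contains neither $c$ nor $d$, and hence equals $\sh(w)\setminus\{c,d\}$. It follows that $n$ occupies $d$ in $P(u)$ as well as in $P(w)$, and that the row in \eqref{eq:ind} is $m$. The bumping of $P(w)$ from $c$ moves and inspects only entries smaller than $n$. So it agrees with the bumping of $P(w)'=P(w')$ from $c$, with $n$ left in $d$. By \eqref{eq:ind} the result is $(P(u),a)$.

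\vspace{5pt}
\textbf{Case 2: $c=d$.} Now $T_0=P(w')$ and $R_0=Q(u)$ are standard bitableaux of the same shape $\beta$. We fix $T_0$ and $R_0$, and treat together all elements of $W(C_n)$ that give rise to them. By Theorem \ref{thm:PQ}(a) and (c), there is exactly one such element $w=ua$ for each $m\in U(\beta)$: its bitableaux are $T_0$ and $R_0$ with $n$ appended to row $m$. In terms of this element, define
$$
f(m)=\begin{cases}
0&\text{if }a=n,\\
\text{the row of $n$ in $P(u)$}&\text{if }|a|<n,\\
\infty&\text{if }a=\bar n.
\end{cases}
$$
Since $P(u)$ has shape $\beta$, we have $f(m)\in D(\beta)$. By Theorem \ref{thm:PQ}(d), $f(m)\geq m-1$.

The value $r=f(m)$ determines the pair $(P(u),a)$, as follows.
\begin{enumerate}[(i)]
\item If $r=0$ or $r=\infty$, then $u=w'$, and $(P(u),a)$ is $(T_0,n)$ or $(T_0,\bar n)$ respectively.
\item Otherwise $\sh(u')$ is $\beta$ with the last box of row $r$ removed. By \eqref{eq:ind} we have $(P(u'),a)=\bump(T_0,r)$, and $P(u)$ is $P(u')$ with $n$ appended to row $r$.
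\end{enumerate}
Since $Q(u)=R_0$ is fixed, Theorem \ref{thm:PQ}(a) shows that $r$ determines $u$, hence $w=ua$, and hence $m$. So $f$ is injective, and Lemma \ref{lem:pigeon} gives $r=\rho_\beta(m)$.

With this value of $r$, the rules (i) and (ii) are the definition of $\bump(P(w),m)$. Indeed, the algorithm first takes $n$ out of row $m$, leaving $T_0$. If $r$ is $0$ or $\infty$, it stops with the letter $n$ or $\bar n$. Otherwise it writes $n$ in the last box of row $r$ of $\beta$, and the displaced number continues exactly as in $\bump(T_0,r)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:PQ}(a) there is a unique $w\in W(C_n)$ with $P(w)=T$ and $Q(w)=R$. By (b), it is the relative position of a generic pair in $\Phi_\xi^{-1}(T)\times\Phi_\xi^{-1}(R)$. By (c), the number $k$ lies in the same row of $R$ as of $Q(w_1\cdots w_k)$. Proposition \ref{prop:step} therefore gives
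$$
\bump\big(P(w_1\cdots w_k),\text{ the row of $k$ in $R$}\big)=\big(P(w_1\cdots w_{k-1}),w_k\big)
$$
for $k=n,\ldots,1$. This is the recursion defining $\RS(T,R)$, so $\RS(T,R)=w$.
\end{proof}

\begin{remark}
We did not assume that $\RS$ is a bijection. This follows from the proof, which identifies $\RS$ with the inverse of $w\mapsto(P(w),Q(w))$. The proof of Lemma \ref{lem:pigeon} also explains the form of the algorithm: $\rho_\beta$ is the unique increasing bijection $U(\beta)\to D(\beta)$. Its inverse sends $r$ to the largest addable row $m\leq r+1$, which is the rule of the insertion algorithm in \cite[Section 3.2]{NRS2}.
\end{remark}

\end{document}
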